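\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Twist-spun trefoils and cocycle bounds]{Triple points of twist-spun trefoil tori and the limits of cocycle bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-twist-spun trefoil has a diagram with $2n$ triple points, and it is an open problem whether this number is always minimal. We show that the answer is negative for the $n$-twist-spun trefoil torus, which differs from the sphere by one $1$-handle and has the same knot group. Its triple point number is at most $(6n+108)/5$. For the sphere itself, the same bound holds for the length of the fundamental class under any coloring by a faithful quandle, and for the $\ell^1$-seminorm of the fundamental class. Hence neither the method which settles the cases $n=2,3$ nor the method of bounded weights can prove minimality for large $n$. The problem for the sphere remains open.
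\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \textit{triple point number} $t(F)$ of a surface knot $F$ in $S^4$ is the least number of triple points in a diagram of $F$. Throughout the paper, $K$ is a trefoil, $n\geq 2$ is an integer, and $\tau^nK$ is Zeeman's $n$-twist spin \cite{Zee}. The diagrams of Satoh and Shima \cite{Sat02,SS04} give
\[
t(\tau^nK)\leq 2n ,
\]
and they proved that equality holds for $n=2$ \cite{SS04} and $n=3$ \cite{SS05}. Whether equality holds for every $n$ is open.

The known exact values of triple point numbers come from quandle homology \cite{CJKLS}; see \cite{Ino26} for a recent account. The triple points of a colored diagram form a $3$-cycle whose homology class is an invariant. This gives lower bounds in two ways:
\begin{itemize}
\item One shows that no integral cycle with few terms represents the class \cite{SS04,SS05,Sat16}. These papers use dihedral quandles of odd order and the tetrahedral quandle. All of these are \textit{faithful}, that is, distinct elements act by distinct permutations.
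\item One evaluates the class on a real cocycle with values in $[-1,1]$. The absolute value of the result is at most the number of triple points; compare \cite{KO}.
\end{itemize}

We do not settle the problem for $\tau^nK$. We settle the corresponding problem for the $n$-twist-spun torus $\sigma^nK$ \cite{Boy93}, and we show that for large $n$ neither of the two methods, in the forms above, can reach $2n$ for the sphere. The torus $\sigma^nK$ is obtained from $\tau^nK$ by attaching one $1$-handle, so $t(\sigma^nK)\leq t(\tau^nK)\leq 2n$. The cocycle arguments of \cite{SS04,SS05} apply to it as well, and give $t(\sigma^nK)=2n$ for $n=2,3$. Put
\[
\ell(n)=\min_{w\geq 1}\ \bigl(w+1+|n-5w+1|\bigr),
\]
where $w$ runs over the integers. Choosing $w$ with $|n-5w+1|\leq 2$ shows that $\ell(n)\leq (n+18)/5$. We prove three theorems.

\begin{theorem}\label{thm:torus}
For every $n\geq 2$ we have
\[
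t(\sigma^nK)\leq 6\ell(n)\leq \frac{6n+108}{5}.
\]
In particular $t(\sigma^{14}K)\leq 24$, and $t(\sigma^nK)<2n$ for all $n\geq 28$.
\end{theorem}

\begin{theorem}\label{thm:faithful}
Let $X$ be a faithful quandle or a subquandle of the conjugation quandle of a group. For every $X$-coloring of $\tau^nK$, the associated class in the integral group $H^Q_3(X)_{\mathrm{As}(X)}$ is represented by a signed sum of at most $6\ell(n)$ generators.
\end{theorem}

\begin{theorem}\label{thm:norm}
Let $Q$ and $G$ be the knot quandle and the knot group of $\tau^nK$. The fundamental class $[\tau^nK]\in H^Q_3(Q;\R)_G$ has $\ell^1$-seminorm at most $6\ell(n)$. Consequently, if $X$ is any quandle, $Y$ is any $X$-set, and $\theta\in Z^3_Q(X;\R)_Y$ takes values in $[-1,1]$ on the generators, then the total $\theta$-weight of every colored diagram of $\tau^nK$ has absolute value at most $6\ell(n)$.
\end{theorem}

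By Theorem~\ref{thm:torus}, a proof of $t(\tau^nK)=2n$ for large $n$ must use information which is lost when one $1$-handle is attached. By Theorems~\ref{thm:faithful} and~\ref{thm:norm}, a proof which bounds the length of cycles must use a quandle that is not faithful, and must also use the integrality of the coefficients.

Section~\ref{sec:words} shows that the $n$th power of a meridian is, modulo the center of the trefoil group, a product of about $n/5$ meridians. Section~\ref{sec:tori} turns such products into diagrams of tori. In Section~\ref{sec:chains} we compute the homology with region colors of the quandle of the long trefoil and of its double. The three theorems are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:fund} identifies the fundamental class of $\tau^nK$.

\section{Words in the trefoil group}\label{sec:words}

Write the group of $K$ as
\[
\pi=\langle a,b\mid aba=bab\rangle ,
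\]
where $a$ and $b$ are conjugate Wirtinger generators. By a \textit{meridian} we mean a conjugate of $a$ or $a^{-1}$. Put $\Delta=aba$ and $z=\Delta^2$. We use three classical facts. The element $z$ generates the center of $\pi$. A regular fiber of the Seifert fibration of the exterior of $K$ represents $z^{\pm1}$. The longitude which commutes with $a$ is $(za^{-6})^{\pm1}$.

\begin{lem}\label{lem:identity}
For every $w\geq 1$ we have
\begin{equation}\label{eq:identity}
z^w=a^{w-1}\,\Delta\,(a\Delta a)^{w-1}\,\Delta .
\end{equation}
\end{lem}

\begin{proof}
The braid relation gives $a\Delta=\Delta b$ and $b\Delta=\Delta a$. Hence
\[
a\Delta a\Delta a=\Delta b\,\Delta b\,a=\Delta^2aba=z\Delta .
\]
Since $z$ is central, it follows that $z^k\Delta=a\,(z^{k-1}\Delta)\,(a\Delta a)$. By induction $z^k\Delta=a^k\Delta(a\Delta a)^k$. Take $k=w-1$ and multiply by $\Delta$ on the right.
\end{proof}

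\begin{prop}\label{prop:short}
There is an integer $w\geq 1$ such that $a^nz^{-w}$ is a product of $\ell(n)$ meridians.
\end{prop}

\begin{proof}
The right side of \eqref{eq:identity} is a positive word with $w+1$ letters $b$ and $5w-1$ letters $a$. Move all the letters $a$ to the right end. This conjugates each $b$ by a power of $a$, so $z^wa^{-(5w-1)}$ is a product of $w+1$ meridians. Therefore
\[
a^nz^{-w}=a^{n-5w+1}\cdot\bigl(z^wa^{-(5w-1)}\bigr)^{-1}
\]
is a product of $|n-5w+1|+w+1$ meridians. Choose $w$ to minimize this number.
\end{proof}

\begin{example}
For $w=3$, Equation~\eqref{eq:identity} reads $z^3=a^3ba^3ba^4ba^3ba$. Thus $a^{14}z^{-3}$ is a product of four meridians.
\end{example}

\begin{remark}
Relations of this shape are not new. They correspond to genus zero subgroups of the modular group with one cusp of width $5w-1$ and $w+1$ cusps of width one. These subgroups describe the extremal case of Davenport's inequality for $\deg(f^3-g^2)$; see Stothers \cite{Sto}.
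\end{remark}

\section{Twist-spun tori}\label{sec:tori}

We associate tori in $S^4$ with each element of $\pi$. They do not change when the element is multiplied by $z$, and their triple point numbers are bounded in terms of its length in meridians.

\subsection{Surgery description}\label{subsec:surgery}
Let $O\subset S^3$ be a great circle and $R_\varphi$ the rotation about $O$ through the angle $\varphi\in S^1$. Let $B_0$ be a small round ball centered at a point $p_0\in O$, and place $K$ so that $K\cap B_0=O\cap B_0$. Consider the torus
\[
T=\bigcup_{\varphi\in S^1}\{\varphi\}\times R_{n\varphi}(K)\ \subset\ S^1\times S^3 .
\]
Surgery on the pair $(S^1\times S^3,T)$ along $S^1\times\{p_0\}$, with the product framing, gives $(S^4,\tau^nK)$.

\begin{defi}
Let $p\in \operatorname{int}B_0\setminus O$. The \textit{$n$-twist-spun torus} $\sigma^nK\subset S^4$ is the image of $T$ after surgery on $S^1\times S^3$ along $S^1\times\{p\}$ with the product framing.
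\end{defi}

In both cases we may write $S^4=\bigl(S^1\times(S^3\setminus \operatorname{int}B_0)\bigr)\cup(D^2\times\partial B_0)$, and the two surfaces meet the first piece in the same annulus. Let $\beta\subset\partial B_0$ be an arc joining the two points of $O\cap\partial B_0$. The annulus is closed up by $D^2\times\partial\beta$ in $\tau^nK$, and by $\partial D^2\times\beta$ in $\sigma^nK$. Hence $\sigma^nK$ is obtained from $\tau^nK$ by surgery along the $1$-handle $D^2\times\beta$.

Now let $g\in\pi$, and let $c_g\subset S^1\times(S^3\setminus K)$ be the graph of a loop representing $g$. In $S^1\times S^3$ this circle is isotopic to $S^1\times\{\mathrm{pt}\}$. So surgery along $c_g$ with either of its two framings gives $S^4$.

\begin{defi}
We denote by $\mathcal T(g)$ the set of the two, possibly equivalent, surface knots in $S^4$ which arise from $S^1\times K$ by these surgeries.
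\end{defi}

Homotopic circles in a $4$-manifold are isotopic. Hence $c_g$ may be replaced by any embedded circle which is freely homotopic to it in $S^1\times(S^3\setminus K)$.

\begin{lem}\label{lem:center}
The torus $\sigma^nK$ belongs to $\mathcal T(a^{n})$ or to $\mathcal T(a^{-n})$. Moreover, $\mathcal T(gz)=\mathcal T(g)$ for every $g\in\pi$.
\end{lem}

\begin{proof}
The diffeomorphism $(\varphi,x)\mapsto(\varphi,R_{-n\varphi}x)$ takes $T$ to $S^1\times K$. It takes $S^1\times\{p\}$ to the graph of a loop which runs $n$ times around a meridian. This proves the first statement.

For the second, take $K$ to be a regular orbit of a circle action $\rho$ on $S^3$ with weights $(2,\pm3)$. The diffeomorphism $(\varphi,x)\mapsto(\varphi,\rho_\varphi x)$ preserves $S^1\times K$. It takes the graph of a loop $\gamma$ to the graph of $\varphi\mapsto\rho_\varphi\gamma(\varphi)$. The latter loop is homotopic to the product of $\gamma$ and an orbit, and the orbit represents $z^{\pm1}$.
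\end{proof}

The second statement is a version for tori of Litherland's observation that rolling a torus knot amounts to twisting it \cite{Lit}. The first shows that $\sigma^nK$ has the knot group $\pi/\langle\!\langle[a^n,b]\rangle\!\rangle$, which is also that of $\tau^nK$.

\subsection{Diagrams}\label{subsec:diagrams}
We use a standard fact: \textit{attaching an oriented $1$-handle creates no triple points}. Indeed, such a handle is determined by its core \cite{Boy88}. The projection of the core can be made an embedded arc which misses the double curves, and which meets the sheets at its ends from the sides required by the orientations. A thin tube around this arc adds only small double circles to the diagram.

\begin{prop}\label{prop:diagram}
If $g\in\pi$ is a product of $j$ meridians, then each member of $\mathcal T(g)$ has a diagram with $6j$ triple points.
\end{prop}

\begin{proof}
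Write $S^3=\R^3\cup\{\infty\}$, use $\infty$ as the base point, and put $c_0=S^1\times\{\infty\}$. Let $B=\{|x|\geq r\}\cup\{\infty\}$ be a ball disjoint from $K$. Write $g=g_1\cdots g_j$. The meridian $g_i$ is given by a sign $\varepsilon_i$ and an arc which runs radially from $\infty$ to $\partial B$ and then along an arc $\alpha_i\subset S^3\setminus\operatorname{int}B$ to $K$.

Choose distinct points $\varphi_1,\dots,\varphi_j\in S^1$ in this cyclic order. Orient the sphere $S_i=\{\varphi_i\}\times\partial B$ so that $c_0$ meets the ball $\{\varphi_i\}\times B$ with sign $\varepsilon_i$. Let $F$ be the torus obtained by joining $S^1\times K$ to each $S_i$ by an oriented $1$-handle with core $\{\varphi_i\}\times\alpha_i$.

The union of $\{\varphi_i\}\times B$ with the $i$th solid handle is a $3$-ball, and $c_0$ meets it transversely in one point. Pushing $F$ across these disjoint balls is an ambient isotopy from $F$ to $S^1\times K$. It drags a small arc of $c_0$ along each $\alpha_i$ and leaves it hooked once around $S^1\times K$, with sign $\varepsilon_i$. The image of $c_0$ is therefore homotopic to $c_g$ in the complement of $S^1\times K$. It follows that $\mathcal T(g)$ consists of the two surfaces obtained from $F$ by surgery along $c_0$.

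For one framing, the resulting surface is $F\subset S^1\times\R^2\times\R$, where $S^1\times\R^2$ is a standard open solid torus in $3$-space and the last coordinate $x_3$ is the direction of projection. We may assume that $K$ projects to a diagram with three crossings. Then $S^1\times K$ projects with three double circles and no triple points. Tilt $S_i$ to
\[
\bigl\{(\varphi_i+\delta x_3,\ x)\ \bigm|\ |x|=r\bigr\},\qquad \delta>0\ \text{small}.
\]
The tilted spheres project to disjoint embedded ellipsoids. Each ellipsoid meets each of the three double circles transversely in two points. This gives $6j$ triple points, and the $1$-handles add none.

For the other framing, $F$ is first moved by the diffeomorphism which rotates $\{\varphi\}\times\R^2\times\R$ through the angle $\varphi$ about the $x_3$-axis. This covers a diffeomorphism of $S^1\times\R^2$, so the count is the same.
\end{proof}

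\section{Quandle chains with region colors}\label{sec:chains}

In this section all chains have real coefficients. We recall the product on chains with region colors, due to Clauwens \cite{Cla}, and then carry out the one homology computation that we need.

\subsection{The chain algebra}
Let $\Gamma$ be a group and $X$ a right $\Gamma$-set. Suppose that we are given a map $X\to\Gamma$, $x\mapsto\bar x$, whose image generates $\Gamma$, such that
\[
\overline{x\cdot g}=g^{-1}\bar xg\qquad\text{and}\qquad x\cdot\bar x=x .
\]
Then $X$ is a quandle under $x*y=x\cdot\bar y$.

For a right $\Gamma$-set $Y$ and $k\geq0$, let $C_k(X)_Y$ be the vector space with basis $Y\times X^k$, modulo the generators $(y;x_1,\dots,x_k)$ with $x_i=x_{i+1}$ for some $i$. The boundary of $(y;x_1,\dots,x_k)$ is
\[
\sum_{i=1}^k(-1)^i\Bigl((y;x_1,\dots,\widehat{x_i},\dots,x_k)-(y\cdot\bar x_i;\,x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_k)\Bigr).
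\]
When $Y$ is a point we omit it. Thus $C_0(X)=\R$, and we write $H_k(X)$ for the homology of $C_*(X)$.

For $Y=\Gamma$ we denote the complex by $A(X,\Gamma)$. It is a graded algebra under
\[
(g;\bm x)(h;\bm y)=(gh;\ \bm x\cdot h,\ \bm y),
\]
and its part of degree zero is $\R\Gamma$. Put $e_x=(1;x)$ and $u^g=g^{-1}ug$. The boundary formula says exactly that
\begin{equation}\label{eq:leibniz}
\partial e_x=\bar x-1,\qquad \partial(uv)=(\partial u)v+(-1)^{\deg u}u\,\partial v .
\end{equation}
We also have $e_x^{\,g}=e_{x\cdot g}$. Let $\|u\|$ be the sum of the absolute values of the coefficients of $u$. Then $\|uv\|\leq\|u\|\|v\|$, and multiplication by an element of $\Gamma$ on either side is an isometry. The \textit{$\ell^1$-seminorm} of a homology class is the infimum of $\|u\|$ over the cycles $u$ which represent it.

\begin{lem}\label{lem:path}
If $h=\bar x_1^{\,\pm1}\cdots\bar x_j^{\,\pm1}$, then there is a $1$-chain $\gamma$ with $\partial\gamma=h-1$ and $\|\gamma\|\leq j$. The group $\Gamma$ acts trivially on the homology of $A(X,\Gamma)$ from both sides.
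\end{lem}

\begin{proof}
For $h=\bar x$ take $e_x$, and for $h=\bar x^{-1}$ take $-\bar x^{-1}e_x$. If $\gamma_1$ and $\gamma_2$ work for $h_1$ and $h_2$, then $\gamma_1+h_1\gamma_2$ works for $h_1h_2$. For a cycle $u$ we have $\partial(\gamma u)=hu-u$ and $\partial(u\gamma)=\pm(uh-u)$.
\end{proof}

\subsection{The long trefoil and its double}
Let $P=\langle a\rangle\backslash\pi$, with $\overline{\langle a\rangle g}=g^{-1}ag$. This is the fundamental quandle of the long trefoil \cite{Eis}.

\begin{prop}\label{prop:homology}
Let $X$ be the disjoint union of $r\geq 1$ copies of the $\pi$-set $P$. Then $H_k(A(X,\pi))$ has dimension $(r-1)^k$ for every $k\geq 1$.
\end{prop}

\begin{proof}
Put $A=A(X,\pi)$. It is a complex of free left $\R\pi$-modules, and
\[
C_*(X)=\R\otimes_{\pi}A,\qquad C_*(X)_P=\R\otimes_{\langle a\rangle}A .
\]
Consider the two spectral sequences with second pages $H_i(\pi;H_k(A))$ and $H_i(\langle a\rangle;H_k(A))$. The coefficients are trivial by Lemma~\ref{lem:path}. The exterior of $K$ is an aspherical homology circle, so the inclusion $\langle a\rangle\to\pi$ induces an isomorphism of these pages. They have only the two columns $i=0,1$. Hence
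\begin{equation}\label{eq:circle}
H_k\bigl(C_*(X)_P\bigr)\cong H_k(X)\cong H_k(A)\oplus H_{k-1}(A).
\end{equation}

Next take $Y=X$. There are chain maps
\begin{align*}
q&\colon C_k(X)_X\to C_k(X), & q(x_0;\bm x)&=(\bm x),\\
\iota&\colon C_k(X)_X\to C_{k+1}(X), & \iota(x_0;\bm x)&=(-1)^k(x_0,\bm x).
\end{align*}
We take $\iota$ from \cite[Subsection 4.4]{HT}; the splitting which follows is in the spirit of \cite{LN}. For $k\geq1$, the generators with $x_0=x_1$ are killed by $\iota$ and are sent by $q$ bijectively onto the basis of $C_k(X)$. The other generators are sent by $\iota$, up to sign, bijectively onto the basis of $C_{k+1}(X)$. So $(q,\iota)$ is bijective in positive degrees. It is injective in degree zero. Therefore it induces an isomorphism on $H_k$ for $k\geq 1$.

Since $C_*(X)_X$ is the sum of $r$ copies of $C_*(X)_P$, we obtain from \eqref{eq:circle} that
\[
H_k(X)^{\oplus r}\cong H_k(X)\oplus H_{k+1}(X)\qquad(k\geq1).
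\]
The quandle $X$ has $r$ orbits, so $\dim H_1(X)=r$. By induction $\dim H_k(X)=r(r-1)^{k-1}$. Since $H_0(A)=\R$, the statement follows from \eqref{eq:circle} by a second induction.
\end{proof}

Let $P'=\{x'\mid x\in P\}$ be a second copy of $P$. Define a linear function $\mathrm{lk}$ on the $2$-chains of $A(P\sqcup P',\pi)$ by setting $\mathrm{lk}(g;x,y)=1$ if $x\in P$ and $y\in P'$, and $\mathrm{lk}(g;x,y)=0$ otherwise.

\begin{lem}\label{lem:lk}
A $2$-cycle $R$ of $A(P\sqcup P',\pi)$ with $\mathrm{lk}(R)=0$ is a boundary.
\end{lem}

\begin{proof}
The function $\mathrm{lk}$ vanishes on boundaries, because it takes the same value on the two terms of each summand in the boundary formula. For $x\in P$, the chain $u=e_x-e_{x'}$ is a cycle. Hence so is $u^2=-e_xe_{x'}-e_{x'}e_x$, and $\mathrm{lk}(u^2)=-1$. So $\mathrm{lk}$ is nonzero on $H_2$, which has dimension one by Proposition~\ref{prop:homology}.
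\end{proof}

\section{Proofs}\label{sec:proof}

We fix some notation. Put $s=a^n$, and let $m=\langle a\rangle\in P$. The knot group $G$ of $\tau^nK$ is the quotient of $\pi$ in which $s$ is made central, and the knot quandle is $Q=\langle a\rangle\backslash G$; see \cite{Zee,Ino18}. The projection induces a map of chain algebras
\[
f\colon A(P,\pi)\to A(Q,G)
\]
which does not increase norms. It satisfies $f(u^s)=f(u)$ for every chain $u$.

The colors of the two ends of the long trefoil differ by the action of the longitude. We name the ends so that their colors are $m$ and $m\cdot z$.

\subsection{Proof of Theorem~\ref{thm:torus}}

\begin{proof}
Choose $w$ as in Proposition~\ref{prop:short}, and put $h=a^nz^{-w}$. By Lemma~\ref{lem:center}, the torus $\sigma^nK$ belongs to $\mathcal T(h)$ or to $\mathcal T(h^{-1})$. Both $h$ and $h^{-1}$ are products of $\ell(n)$ meridians. So Proposition~\ref{prop:diagram} gives $t(\sigma^nK)\leq6\ell(n)$. Finally, $\ell(14)\leq4$, and $(6n+108)/5<2n$ for $n\geq28$.
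\end{proof}

\subsection{Proof of Theorem~\ref{thm:faithful}}

\begin{proof}
Let $c\colon Q\to X$ be a coloring. The elements $m$ and $m\cdot z$ of $Q$ have the same image $a$ in $G=\mathrm{As}(Q)$. Hence $c(m)$ and $c(m\cdot z)$ have the same image in $\mathrm{As}(X)$. Under either hypothesis on $X$, the map $X\to\mathrm{As}(X)$ is injective. So $c(m)=c(m\cdot z)$.

The $1$-handle of Subsection~\ref{subsec:surgery} joins the two ends of the long trefoil outside its knotted part. It imposes exactly the relation $m=m\cdot z$ on the knot quandle. Thus $c$ extends to a coloring of $\sigma^nK$.

Add the handle to a diagram of $\tau^nK$ as a thin tube, as in Subsection~\ref{subsec:diagrams}. This changes neither the triple points nor the colors of the sheets and regions around them. So the two colored surfaces define the same class in $H_3^Q(X)_{\mathrm{As}(X)}$. This class does not depend on the diagram. Computing it from the diagram given by Theorem~\ref{thm:torus}, we obtain a cycle with at most $6\ell(n)$ terms.
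\end{proof}

\subsection{Proof of Theorem~\ref{thm:norm}}

For the coloring by $Q$ itself, the two ends cannot in general be joined. Instead we connect $N$ copies of the long trefoil end to end, and show that the contribution of the two free ends is bounded independently of $N$.

Write $e_k=e_{m\cdot z^k}$ for $k\in\Z$. Note that $e_k^{\,a}=e_k$. We need the following description of the fundamental class, which is proved in Appendix~\ref{sec:fund}.

\begin{prop}\label{prop:fund}
There is a $2$-chain $D$ of $A(P,\pi)$ with $\|D\|\leq3$ and $\partial D=e_0-e_1$ which has the following property. If $E$ is any $3$-chain of $A(P,\pi)$ with $\partial E=D-D^s$, then $f(E)$ is a cycle representing $\varepsilon[\tau^nK]$, where the sign $\varepsilon$ does not depend on $E$. Such a chain $E$ exists.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
For $N\geq1$ put
\[
Z=\sum_{k=0}^{N-1}D^{z^k},\qquad\text{so that}\qquad \|Z\|\leq3N,\qquad \partial Z=e_0-e_N .
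\]
If $E$ is as in Proposition~\ref{prop:fund}, then $\sum_{k=0}^{N-1} E^{z^k}$ has boundary $Z-Z^s$. Its image under $f$ represents $\varepsilon N[\tau^nK]$, by Lemma~\ref{lem:path}. We have $H_3(A(P,\pi))=0$ by Proposition~\ref{prop:homology}. Hence \textit{every} $3$-chain with boundary $Z-Z^s$ is sent by $f$ to a cycle representing $\varepsilon N[\tau^nK]$. We construct such a chain of norm at most $6\ell(n)N+\mathrm{const}$.

Choose $w$ as in Proposition~\ref{prop:short}, and put $h=sz^{-w}$. By Lemma~\ref{lem:path} there is a $1$-chain $\gamma$ of $A(P,\pi)$ with $\partial\gamma=h-1$ and $\|\gamma\|\leq\ell(n)$. For a chain $v$ of $A(P,\pi)$, let $v'$ be its copy in $A(P',\pi)$. In $A(P\sqcup P',\pi)$ define
\[
u=e_0-e_0',\qquad W=\sum_{k=-w}^{-1}D^{z^ks},\qquad R=W-W'+h^{-1}(\gamma u+u\gamma').
\]
None of these chains depends on $N$.

We claim that $R$ is a boundary. Since $\partial W=e_{-w}-e_0=e_0^{\,h}-e_0$, we have $\partial(W-W')=u^h-u$. Since $\partial u=0$, Equation~\eqref{eq:leibniz} gives
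\[
\partial(\gamma u+u\gamma')=(h-1)u-u(h-1)=h(u-u^h).
\]
So $R$ is a cycle. Let $d$ be the sum of the coefficients of $\gamma$. Then
\[
\mathrm{lk}(W)=\mathrm{lk}(W')=0,\qquad \mathrm{lk}(\gamma u)=-d,\qquad \mathrm{lk}(u\gamma')=d .
\]
Left multiplication by $h^{-1}$ does not affect $\mathrm{lk}$, so $\mathrm{lk}(R)=0$. By Lemma~\ref{lem:lk}, there is a $3$-chain $C$, independent of $N$, with $\partial C=R$.

Since $z$ is central, the map $P\sqcup P'\to P$ given by $x\mapsto x$ and $x'\mapsto x\cdot z^N$ is equivariant and is compatible with $x\mapsto\bar x$. It induces a map of chain algebras
\[
\kappa_N\colon A(P\sqcup P',\pi)\to A(P,\pi)
\]
which does not increase norms, with $\kappa_N(v)=v$ and $\kappa_N(v')=v^{z^N}$. We have $\kappa_N(u)=\partial Z$, and by telescoping
\[
\kappa_N(W-W')=\sum_{k=-w}^{-1}D^{z^ks}-\sum_{k=N-w}^{N-1}D^{z^ks}=Z^h-Z^s .
\]

Now put $B=h^{-1}\bigl(\gamma Z-Z\gamma^{z^N}\bigr)$. Then $\|B\|\leq 6\ell(n)N$, and \eqref{eq:leibniz} gives
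\begin{align*}
\partial B&=h^{-1}\bigl((h-1)Z-\gamma\,\partial Z-(\partial Z)\gamma^{z^N}-Z(h-1)\bigr)\\
&=Z-Z^h-\kappa_N\bigl(h^{-1}(\gamma u+u\gamma')\bigr)\\
&=Z-Z^s-\kappa_N(R).
\end{align*}
Hence $B+\kappa_N(C)$ has boundary $Z-Z^s$. It follows that the $\ell^1$-seminorm of $N[\tau^nK]$ is at most $6\ell(n)N+\|C\|$. Dividing by $N$ and letting $N\to\infty$ proves the first statement.

A coloring of the sheets by $X$ and of the regions by $Y$ induces a chain map from $A(Q,G)$ to the complex of $X$ with region colors in $Y$. This map sends each generator to a generator or to zero. The pull-back of $\theta$ is therefore a cocycle whose value on any chain $v$ is at most $\|v\|$ in absolute value. Its value on $[\tau^nK]$ is the total weight, which proves the second statement.
\end{proof}

\begin{remark}
The chain $C$ depends on $n$, and we have no useful bound for its norm. So the proof does not produce a short integral cycle representing $[\tau^nK]$ itself. We do not know whether every such cycle has at least $2n$ terms.
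\end{remark}

\appendix
\section{The fundamental class of the twist spin}\label{sec:fund}

We use the usual correspondence between colored diagrams and chains \cite{CKS}; see also \cite[Appendix A]{HT}. A crossing contributes $\pm(g;x,y)$ and a triple point contributes $\pm(g;x_1,x_2,x_3)$. Here $g$ is the color of the adjacent region out of which all the normal vectors point. The other entries are the colors of the arcs or sheets which face that region, listed from bottom to top.

The boundary of such a generator is the signed sum of the labels of the edges at the crossing or triple point. Edges which end at branch points have degenerate labels. Thus the chain of a closed surface diagram is a cycle, and for the tautological coloring its class is the \textit{fundamental class}. For a sequence of colored Reidemeister moves, the boundary of the chain of triple points is, up to a fixed sign, the difference between the chains of the first and the last diagram.

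\begin{proof}[Proof of Proposition~\ref{prop:fund}]
Take a diagram of the long trefoil with three crossings, colored tautologically by $P$. Give the color $1\in\pi$ to the unbounded region out of which the normal vectors of the two end arcs point. Let $D$ be the chain of the crossings, so that $\|D\|\leq 3$. In $\partial D$ all edges cancel except the two unbounded ones. Hence $\partial D=\pm(e_0-e_1)$, and we change the sign of $D$ if necessary.

A diagram of $\tau^nK$ is obtained by spinning a sequence of Reidemeister moves which realizes $n$ full rotations of the long knot about its axis \cite{Sat02}. The coloring by $P$ and $\pi$ extends uniquely along this sequence. One full rotation changes every arc color $x$ to $x\cdot a^{\pm1}$, where the sign is fixed by the direction of rotation. Hence it also conjugates the region colors by $a^{\pm1}$. The chain $E_0$ of the triple points of the sequence therefore satisfies
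\[
\partial E_0=\pm\bigl(D-D^{s^{\pm1}}\bigr).
\]

After we pass to $Q$ and $G$, the first and last colorings agree and give the tautological coloring of $\tau^nK$. Changing the color of the outer region only multiplies the cycle on the left by an element of $G$, which does not change its class. So $f(E_0)$ represents $[\tau^nK]$.

Replacing $E_0$ by $E_0^{\,s}$ does not change $f(E_0)$, and it turns a boundary $D-D^{s^{-1}}$ into $-(D-D^s)$. So we may assume that $\partial(\varepsilon E_0)=D-D^s$ for some sign $\varepsilon$. If $E$ is any other chain with this boundary, then $E-\varepsilon E_0$ is a $3$-cycle of $A(P,\pi)$. It is a boundary by Proposition~\ref{prop:homology}. Hence $f(E)$ represents $\varepsilon[\tau^nK]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boy88} J.~Boyle, \textit{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

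\bibitem{Boy93} J.~Boyle, \textit{The turned torus knot in $S^4$}, J. Knot Theory Ramifications \textbf{2} (1993), 239--249.

\bibitem{CJKLS} J.~S.~Carter, D.~Jelsovsky, S.~Kamada, L.~Langford and M.~Saito, \textit{Quandle cohomology and state-sum invariants of knotted curves and surfaces}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3947--3989.

\bibitem{CKS} J.~S.~Carter, S.~Kamada and M.~Saito, \textit{Geometric interpretations of quandle homology}, J. Knot Theory Ramifications \textbf{10} (2001), 345--386.

\bibitem{Cla} F.~Clauwens, \textit{The algebra of rack and quandle cohomology}, J. Knot Theory Ramifications \textbf{20} (2011), 1487--1535.

\bibitem{Eis} M.~Eisermann, \textit{Homological characterization of the unknot}, J. Pure Appl. Algebra \textbf{177} (2003), 131--157.

\bibitem{HT} Y.~Hashimoto and K.~Tanaka, \textit{Shifting chain maps in quandle homology and cocycle invariants}, arXiv preprint, 2020.

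\bibitem{Ino18} A.~Inoue, \textit{On the knot quandle of the twist-spun trefoil}, arXiv:1808.06276.

\bibitem{Ino26} A.~Inoue, \textit{Quandle homology and relative group homology}, arXiv:2607.00701.

\bibitem{KO} S.~Kamada and K.~Oshiro, \textit{Homology groups of symmetric quandles and cocycle invariants of links and surface-links}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5501--5527.

\bibitem{Lit} R.~A.~Litherland, \textit{Deforming twist-spun knots}, Trans. Amer. Math. Soc. \textbf{250} (1979), 311--331.

\bibitem{LN} R.~A.~Litherland and S.~Nelson, \textit{The Betti numbers of some finite racks}, J. Pure Appl. Algebra \textbf{178} (2003), 187--202.

\bibitem{Sat02} S.~Satoh, \textit{Surface diagrams of twist-spun $2$-knots}, J. Knot Theory Ramifications \textbf{11} (2002), 413--430.

\bibitem{Sat16} S.~Satoh, \textit{The length of a $3$-cocycle of the $5$-dihedral quandle}, Algebr. Geom. Topol. \textbf{16} (2016), 3325--3359.

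\bibitem{SS04} S.~Satoh and A.~Shima, \textit{The $2$-twist-spun trefoil has the triple point number four}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1007--1024.

\bibitem{SS05} S.~Satoh and A.~Shima, \textit{Triple point numbers and quandle cocycle invariants of knotted surfaces in $4$-space}, New Zealand J. Math. \textbf{34} (2005), 71--79.

\bibitem{Sto} W.~W.~Stothers, \textit{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford (2) \textbf{32} (1981), 349--370.

\bibitem{Zee} E.~C.~Zeeman, \textit{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}

\end{document}
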